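\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Testing a latent distribution with sequential replicates]
{Optimal budgets for testing a latent distribution with sequential replicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Units have independent hidden means in $[0,1]^d$ with law $P$. Each unit can be
measured repeatedly, with Gaussian or Bernoulli noise. We find the number of
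measurements needed to test $P=P_0$, where $P_0$ has a regular density, against all
laws at Wasserstein distance at least $\eps$. It is $\eps^{-(d+4)/2}$ if the
replicates are allocated in advance, and $\eps^{-((d\vee2)+2)/2}$ if each unit is
stopped according to its own data. For unrestricted designs it is $\eps^{-2}$ when
$d\le2$, $\eps^{-12/5}$ when $d=3$, and $\eps^{-d^2/(2d-2)}$ when $d\ge4$. Comparing
units during the experiment therefore improves the exponent exactly when $d\ge3$. We
also treat smooth alternatives in total variation. The bounds match up to constants,
except in some cases with $d\in\{1,2,4\}$, where they match up to logarithms.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be unobserved independent random vectors with common law $P$ on
$[0,1]^d$. At time $t$ the statistician selects a unit $I_t$ and observes
\begin{equation}\label{model}
Y_t=X_{I_t}+\xi_t ,
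\end{equation}
where $\xi_t$ is a standard Gaussian vector, independent of the $X_i$'s and of the
past. The index $I_t$ may depend on $Y_1,\dots,Y_{t-1}$. We also consider the version
of \eqref{model} in which $Y_t$ is a vector of coin flips with biases $X_{I_t}$.

Our purpose is to test $P=P_0$ with as few measurements as possible. New units bring
information on the population, while replicates reduce the noise. The question is how
to divide the budget between the two, and how much is gained by letting the data
decide.

Testing is well understood when the $X_i$'s are observed. Ingster (1987) obtained the
rates for smooth densities. For the Wasserstein distance $W_1$, the number of
observations needed is $\eps^{-(d/2)\vee2}$ up to logarithms (Deng {\it et al.} (2017);
see also Do Ba {\it et al.} (2011)). With one noisy measurement per unit, one has a
testing problem in deconvolution (Butucea (2007)). With a fixed number of coin flips per
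unit and $d=1$, estimation was studied by Tian {\it et al.} (2017) and Vinayak
{\it et al.} (2019), and testing by Kania {\it et al.} (2025).

The results on allocation mainly concern estimation. Kim {\it et al.} (2025) optimize
the number of units for the empirical measure in single-cell sequencing. Liu (2026)
proves that, for $d=1$, the minimax $W_1$ error with $N$ measurements is of order
$N^{-1/3}$, and that no adaptive design improves on the best preassigned one. Adaptive
sampling does help for functionals such as a quantile or the mass beyond a threshold,
because units far from the threshold can be dropped early (Giles and Haji-Ali (2019),
Lee and Valiant (2021), Wang {\it et al.} (2022)). The closest work is that of
Dewasurendra (2026), on goodness of fit for a population of scalar coins under a total
budget. It determines how many rounds are needed to reach the optimal cost up to
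logarithms. We know this preprint only through the account in Liu (2026), and we claim
no novelty for the Wasserstein exponents when $d=1$.

As far as we know, the optimal budget was unknown for every $d\ge2$. It was also
unknown whether one can do better than to give each unit its own stopping rule. We
answer both questions. We find the exponent of the budget in every dimension, for
preassigned designs, for unit-by-unit stopping rules and for unrestricted designs. In
contrast with the estimation problem of Liu (2026), adaptivity always improves the
exponent. For $d\ge3$ the three Wasserstein exponents are all different. For rough
alternatives in high dimension, $N$ well-allocated noisy measurements are worth exactly
the order of $N^{1-1/d}$ noiseless observations.

Our tests concentrate on a small random region, count close pairs in it, and stop
measuring a unit as soon as it has no neighbour left. They use several known devices.
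Restricting a test to a small set comes from the conditional sampling model
(Chakraborty {\it et al.} (2016), Canonne {\it et al.} (2015)). Randomly shifted grids
are a standard tool for $W_1$ (Indyk and Thaper (2003)). The collision statistic is that
of Chan {\it et al.} (2014), and the trials are scheduled by Levin's work investment
strategy (see Goldreich (2017)). Black and Ye (2025), in a different model, also reserve
costly queries for colliding samples. The main difficulty is the lower bound for
unrestricted designs. We bound the divergence from Ingster's mixture by a weighted
number of close pairs. A martingale argument then shows that no design can find many
such pairs.

Section \ref{sec:model} describes the designs and the hypotheses. The tests are built
in Section \ref{sec:tests}. Section \ref{sec:bounds} states the bounds, and Section
\ref{sec:proofs} contains the proofs.

\section{The model and the designs}\label{sec:model}

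\subsection{Measurements}
A measurement of a unit with mean $x$ has density $q_x$. In the \emph{Gaussian model},
$q_x$ is the $\mathcal N(x,I_d)$ density. In the \emph{coin model}, $q_x$ is the law of
$d$ independent Bernoulli variables with parameters $x_1,\dots,x_d$. Given the past and
the $X_i$'s, a new measurement of unit $i$ is drawn from $q_{X_i}$.

Throughout, $P_0$ has a density $f_0$ on $[0,1]^d$ such that, for some $B\ge1$ and some
closed cube $Q\subset(0,1)^d$,
\begin{equation}\label{null}
f_0\le B \ \text{ everywhere},\qquad f_0\ge 1/B\ \text{ on } Q .
\end{equation}
No smoothness is required of $f_0$. We write $\Pb_0$ and $\E_0$ under the null. The
positive constants $c$ and $C$ may change from line to line. They depend only on $d$,
$B$, $Q$ and, where relevant, on the parameters $s$ and $L$ below. The notation
$\asymp$ refers to such constants.

\subsection{Three classes of designs}
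A design has an independent random seed. At each step it either selects a unit or stops,
as a function of the seed and of the past measurements. Let $\tau_i$ be the final number
of measurements of unit $i$, and let $\tau=\sum_i\tau_i$. The design is
\begin{itemize}
\item \emph{preassigned} if the $\tau_i$'s are functions of the seed;
\item \emph{local} if, given the seed, it uses a fixed number of units, and each
$\tau_i\ge1$ is a stopping time for the measurements of unit $i$ alone;
\item \emph{sequential} if no restriction is imposed.
\end{itemize}
Each class is contained in the next one. A related hierarchy was considered by Adar and
Fischer (2024) for distributions over long strings.

\subsection{Hypotheses and budgets}
The first alternative involves no regularity:
$$\mathcal W(\eps)=\{P \text{ on }[0,1]^d:\ W_1(P,P_0)\ge\eps\}.$$
For the second, fix $s,L>0$. Let $\Delta_z^{\varrho}$ be the finite difference with step
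$z$ and order $\varrho=\lfloor s\rfloor+1$. We denote by $\mathcal S(\eps)$ the set of
densities $f$ on $[0,1]^d$ such that $g=f-f_0$, extended by zero, satisfies
\begin{equation}\label{smooth}
\|g\|_1\ge\eps,\qquad \|\Delta_z^{\varrho}g\|_1\le L|z|^s\quad\text{for all }z\in\R^d .
\end{equation}
This Nikol'skii condition is implied by a H\"older condition of order $s$ on $g$.

Let $\mathcal A$ be an alternative and let $*\in\{\pre,\loc,\seq\}$. The \emph{budget}
$N_*(\mathcal A)$ is the infimum of $\E_0\tau$ over the designs of the class $*$ that
admit a test whose level is at most $1/4$ and whose power is at least $3/4$ on
$\mathcal A$. Our lower bounds thus cover designs with a deterministic cap on $\tau$.
Conversely, rejecting as soon as $\tau$ exceeds $\E_0\tau/\gamma$ enforces a cap and
raises the level by at most $\gamma$.

\section{The tests}\label{sec:tests}

This section concerns the Gaussian model. Lemma \ref{coin} transfers the tests to coins.
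We embed $[0,1]^d$ isometrically in the torus $\T=(\R/2\mathbb Z)^d$, on which all
convolutions are taken.

\subsection{Random buckets}
Fix integers $0\le m<K$, and put $R_k=2^{-k}$, $h=R_K$ and $v=R_m^d$. Fix weights
$w_1,\dots,w_K$ such that
\begin{equation}\label{weights}
w_k>0,\qquad \sum_{k=1}^K 1/w_k\le 1/(8d).
\end{equation}
The \emph{$k$-th reading} of a unit is the average of $\lceil w_k^2R_k^{-2}\rceil$ fresh
measurements, reduced modulo $2$. It equals the mean of the unit plus an independent
error $\zeta_k$, each coordinate of which has first absolute moment at most $R_k/w_k$.

Draw a uniform point $u\in\T$. For each $m<k\le K$, draw independently a uniformly
shifted grid of mesh $R_k$. Let $\omega$ denote all these choices. A unit is \emph{kept}
if its $k$-th reading lies in $u+[-R_k/2,R_k/2)^d$ for every $k\le m$. The \emph{bucket}
of a kept unit is the list, for $m<k\le K$, of the cells of the $k$-th grid that contain
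its $k$-th reading.

Given $\omega$, let $\chi_b(x)$ be the probability that a unit with mean $x$ is kept and
falls in bucket $b$. Set $P_b=\int\chi_b\,dP$ and $P^0_b=\int\chi_b\,dP_0$. By translation
invariance, we may define
\begin{equation}\label{kappa}
\kappa(x-y)=\E_\omega\sum_b\chi_b(x)\chi_b(y),\qquad \bar\kappa=\kappa\Big/\int_\T\kappa .
\end{equation}

\subsection{Construction of one trial}
A trial has an intensity $n>0$ and a threshold $\lambda>0$. Draw $\omega$. Take a
Poisson$(n)$ number of new units, and simulate at no cost an independent Poisson$(n)$
number of units from $P_0$. Let $A_b$ and $A'_b$ be the numbers of real and of simulated
units in bucket $b$. The trial rejects if
\begin{equation}\label{stat}
Z:=\sum_b\big\{(A_b-A'_b)^2-A_b-A'_b\big\}>\tfrac12n^2\lambda^2vh^d .
\end{equation}

The readings are taken level by level, and two rules save measurements without changing
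$Z$.
\begin{itemize}
\item[(R1)] A unit is dropped at the first level $k\le m$ at which it fails to be kept.
\item[(R2)] After a level $k>m$, a unit is dropped if no other kept unit, real or
simulated, has the same cells at levels $m+1,\dots,k$.
\end{itemize}
Indeed, a bucket that contains a single unit contributes zero to $Z$. Rule (R1) is local,
whereas (R2) is not.

\subsection{The combined test}\label{sec:comb}
Let $h=2^{-K}$ with $K\ge1$, and let $0<a\le1$. We choose $m$ and an index $k_0$ as
follows.
\begin{itemize}
\item For the preassigned design, $m=0$ and $k_0=K$, and no unit is dropped.
\item For the other designs and $d\le2$, $m=K-1$ and $k_0=K$, and we apply (R1).
\item For $d\ge3$, the local design uses $r=h$ and (R1). The sequential design uses
$r=h\vee(a^4h^d)^{1/(2d-2)}$ and both rules. In both cases
$k_0=\lfloor\log_2(1/r)\rfloor$ and $m=\lfloor 2k_0/d\rfloor$, so that $v\asymp r^2$.
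\end{itemize}
We take $w_k=40d\,(1+k\wedge|k-k_0|)^2$, except for the local and sequential designs in
dimension $2$, where $w_k=8dK$. Condition \eqref{weights} holds in both cases.

Put $n_0=a^{-2}(vh^d)^{-1/2}$ and $\lambda_l=c_02^la$, where $c_0$ is the constant of
Lemma \ref{kernel}. For each $l\ge0$ such that $\lambda_l\le2^{d/2}B$, run
$\lceil A2^{6l/5}\rceil$ independent trials with threshold $\lambda_l$ and intensity
$n_l=A'2^{-4l/3}n_0$. The combined test rejects if one of the trials rejects. The numbers
$A,A'\ge1$ are fixed in Section \ref{sec:up}.

\section{Budget bounds}\label{sec:bounds}

\subsection{Bounds at a given scale}
The cost of detecting a perturbation of amplitude $a$ at scale $h$ is described by
\begin{gather*}
\Gamma_\pre(h,a)=a^{-2}h^{-(d+4)/2},\qquad
\Gamma_\loc(h,a)=a^{-2}h^{-((d\vee2)+2)/2},\\
\Gamma_\seq(h,a)=\begin{cases}\Gamma_\loc(h,a)&\text{if }d\le2,\\
\Gamma_\loc(h,a)\wedge\big(a^{-4}h^{-d}\big)^{d/(2d-2)}&\text{if }d\ge3.\end{cases}
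\end{gather*}

\begin{prop}\label{upper}
Consider the Gaussian model. Let $h=2^{-K}$ with $K\ge1$, let $0<a\le1$ and
$0<\gamma<1$, and let $*\in\{\pre,\loc,\seq\}$. The density $\bar\kappa$ of
\eqref{kappa} satisfies $\int|z|\bar\kappa(z)dz\le C_0h$, where $C_0$ depends only on $d$.
For suitable $A$ and $A'$, the combined test has level at most $\gamma$. It rejects with
probability at least $7/8$ under every $P$ such that $\|\bar\kappa*(P-P_0)\|_1\ge a$.
Its cost satisfies
$$\E_0\tau\le C\gamma^{-1}\Gamma_*(h,a),$$
with an additional factor $K^3$ if $d=2$ and $*\ne\pre$.
\end{prop}

For the converse, let $Q'\subset Q''\subset Q$ be concentric cubes whose sides are in the
ratios $2:3:4$. For small $h$, take $M\ge ch^{-d}$ disjoint cubes $Q_1,\dots,Q_M$ of side
$h$ in $Q'$. Fix a nonzero $C^\infty$ function $\psi$ with compact support in $(0,1)^d$,
such that $\int\psi=0$ and $|\psi|\le1$. Let $\psi_\nu$ be $\psi$ rescaled to $Q_\nu$, and
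set
\begin{equation}\label{family}
f_\theta=f_0+a\sum_{\nu=1}^M\theta_\nu\psi_\nu,\qquad\theta\in\{-1,1\}^M .
\end{equation}

\begin{prop}\label{lower}
There is $h_0>0$ such that, in both models, for all $0<h\le h_0$, all $0<a\le1/(2B)$ and
all $*\in\{\pre,\loc,\seq\}$,
$$N_*\big(\{f_\theta:\theta\in\{-1,1\}^M\}\big)\ge c\,\Gamma_*(h,a).$$
\end{prop}

These orders have a simple interpretation when $d\ge3$. A test needs about $a^{-4}$ pairs
of units at distance $h$, and locating a unit to precision $r$ costs $r^{-2}$. Among $n$
units, a region of volume $v$ contains about $n^2vh^d$ such pairs. A local design must
locate all the units of the region to precision $h$. With a budget of order $n$, it can
afford $v=h^2$. A sequential design needs only the precision $n^{-1/d}$ at which most
units become isolated. If this is coarser than $h$, it can afford $v=n^{-2/d}$, and it
finds $n^{2-2/d}h^d$ pairs. Lemma \ref{pairs} shows that no design does better.

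\subsection{Optimal budgets}

\begin{thm}\label{thW}
Assume \eqref{null}, and let $e_*(d)$ be given by Table \ref{tab}. In both models, for
all small enough $\eps$,
$$N_*(\mathcal W(\eps))\asymp\eps^{-e_*(d)} ,$$
except that in the cases marked $\dagger$ the upper bound carries an additional factor
$(\log(1/\eps))^8$.
\end{thm}

\begin{table}[ht]
\caption{The exponent $e_*(d)$ of the Wasserstein budget.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}\hline
design & $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d\ge5$\\\hline
preassigned & $5/2$ & $3$ & $7/2$ & $4$ & $(d+4)/2$\\
local & $2^\dagger$ & $2^\dagger$ & $5/2$ & $3$ & $(d+2)/2$\\
sequential & $2^\dagger$ & $2^\dagger$ & $12/5$ & $8/3^\dagger$ & $d^2/(2d-2)$\\\hline
\end{tabular}
\end{table}

\begin{thm}\label{thS}
Assume \eqref{null}. In both models, for all $s,L>0$ and all small enough $\eps$,
\begin{gather*}
N_\pre(\mathcal S(\eps))\asymp\eps^{-2-(d+4)/(2s)},\qquad
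N_\loc(\mathcal S(\eps))\asymp\eps^{-2-((d\vee2)+2)/(2s)},\\
N_\seq(\mathcal S(\eps))\asymp\begin{cases}
\eps^{-2-((d\vee2)+2)/(2s)}&\text{if }s\ge(d-2)/4,\\
\big(\eps^{-2-d/(2s)}\big)^{d/(d-1)}&\text{if }s<(d-2)/4,\end{cases}
\end{gather*}
except that for $d=2$ the local and sequential upper bounds carry an additional factor
$(\log(1/\eps))^3$.
\end{thm}

The quantity $\eps^{-2-d/(2s)}$ is Ingster's sample size for noiseless data. Thus, when
$s<(d-2)/4$, the noise raises the sample size to the power $d/(d-1)$. The same holds for
$W_1$ when $d\ge5$. In dimension $3$, the Wasserstein alternatives that are hardest for
sequential designs lie at the intermediate scale $\eps^{4/5}$.

\begin{rem}
We do not determine the powers of the logarithm in the exceptional cases. Nor do we treat
singular null hypotheses: the upper bounds use $f_0\le B$, and the lower bounds use both
parts of \eqref{null}.
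\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{upper}}\label{sec:up}
The bound on the first moment of $\bar\kappa$ is part of Lemma \ref{kernel}. Set
\begin{equation}\label{D}
D^2=D^2(\omega)=\frac1{vh^d}\sum_b(P^0_b-P_b)_+^2 .
\end{equation}

\noindent{\bf Errors of one trial.}
Given $\omega$, the counts $A_b$ and $A'_b$ are independent Poisson variables with means
$nP_b$ and $nP^0_b$. Put $\delta^2=\sum_b(P_b-P^0_b)^2$ and $\sigma^2=\sum_b(P^0_b)^2$. As
in Chan {\it et al.} (2014), a computation of Poisson moments gives $\E Z=n^2\delta^2$ and
\begin{align*}
\mathrm{Var}\,Z&=\sum_b\big\{2n^2(P_b+P^0_b)^2+4n^3(P_b+P^0_b)(P_b-P^0_b)^2\big\}\\
&\le2n^2(2\sigma+\delta)^2+4n^3(2\sigma+\delta)\delta^2 .
\end{align*}
By Lemma \ref{kernel}, $\sigma^2\le Cvh^d$. Let $\lambda\le2^{d/2}B$, and suppose that
$y:=n\lambda^2(vh^d)^{1/2}\ge1$. Under the null, $\delta=0$, and Chebyshev's inequality
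shows that the trial rejects with probability at most $C/y^2$. If $D\ge\lambda$, then
$\delta^2\ge\lambda^2vh^d$, so that $\sigma/(n\delta^2)\le C/y$ and $1/(n\delta)\le C/y$.
The trial then accepts with conditional probability at most
$4\,\mathrm{Var}\,Z/(n^4\delta^4)\le C/y$.

\medskip\noindent{\bf Errors of the combined test.}
The trials of index $l$ have $y=c_0^2A'2^{2l/3}$. Assume that
$\|\bar\kappa*(P-P_0)\|_1\ge a$. By Lemma \ref{kernel},
$$2\lambda_0\le\E_\omega D\le\lambda_0+\sum_{l\ge0}\lambda_l\,\Pb_\omega(D\ge\lambda_l).$$
Hence $\Pb_\omega(D\ge\lambda_l)\ge c2^{-6l/5}$ for some $l$. This index is used by the
test, since $D\le2^{d/2}B$. If $A'$ exceeds a large enough constant, each trial of this
index rejects with probability at least $c2^{-6l/5}/2$. The power is then at least
$1-e^{-cA/2}$, and we fix $A$ so that this is at least $7/8$. The level is at most
$CA'^{-2}\sum_l2^{(6/5-4/3)l}$. It is at most $\gamma$ for $A'=C\gamma^{-1/2}$.

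\medskip\noindent{\bf Cost.}
Consider a trial of intensity $n$ under the null. Every reading has a density bounded by
$B$. For $k\le m+1$, the expected number of real units that reach level $k$ is therefore
at most $nBR_{k-1}^d$. For $k>m+1$ it is at most $Cnv$.

Under (R2), a unit reaches a level $k>m+1$ only if another unit shares its cell at level
$k-1$. To bound the probability of this event, we may suppose that all the readings of
all the units are drawn in advance. Given the readings of one unit, the number of other
units in its cell at level $k-1$ is Poisson, with mean at most $2nBR_{k-1}^d$.

The expected cost of the trial is thus at most $C\sum_kw_k^2T_k(n)$, where
$$T_k(n)=\begin{cases}nR_k^{d-2}&\text{if }k\le m+1,\\
nvR_k^{-2}&\text{if $k>m+1$, without (R2)},\\
nvR_k^{-2}(1\wedge nR_k^d)&\text{if $k>m+1$, with (R2)}.\end{cases}$$
Write $\Gamma=\Gamma_*(h,a)$. We claim that, outside the exceptional case $d=2$,
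$*\neq\pre$,
\begin{equation}\label{Tk}
T_k(n_0)\le C\,\Gamma\,2^{-(k\wedge|k-k_0|)} .
\end{equation}

\noindent$\bullet$ For the preassigned design, $n_0=\Gamma h^2$ and
$T_k(n_0)\le C\Gamma4^{k-K}$.

\noindent$\bullet$ For the other designs and $d=1$, $n_0\asymp\Gamma h$ and
$T_k(n_0)\le C\Gamma2^{k-K}$.

\noindent$\bullet$ For the other designs and $d\ge3$, the definition of $r$ gives
$\Gamma=a^{-2}h^{-d/2}r^{-1}\asymp n_0$. If $k\le m+1$, then $T_k(n_0)\le n_02^{-k}$. If
$m+1<k\le k_0$, then $T_k(n_0)\le Cn_04^{k-k_0}$. Levels $k>k_0$ exist only if $r>h$. In
that case (R2) is applied and $\Gamma=r^{-d}$, so that for $k>k_0\vee(m+1)$,
$$T_k(n_0)\le n_0^2vR_k^{d-2}\le Cn_0(R_k/r)^{d-2}\le Cn_02^{k_0-k}.$$

This proves \eqref{Tk}, which gives $\sum_kw_k^2T_k(n_0)\le C\Gamma$. In the exceptional
case, $T_k(n_0)=n_0\asymp\Gamma$ for all $k$, and the sum is at most $CK^3\Gamma$. Finally,
$T_k(n_l)\le A'^22^{-4l/3}T_k(n_0)$. Since $\sum_l2^{(6/5-4/3)l}$ is finite and
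$A'^2=C/\gamma$, summing over the trials completes the proof. \qed

\subsection{Proof of Proposition \ref{lower}}\label{sec:low}
Put $\alpha=aB\le1/2$ and $\varphi=a\sum_\nu\psi_\nu/f_0$, with $\varphi=0$ outside the
cubes $Q_\nu$. Then $|\varphi|\le\alpha$. The \emph{label} $\nu(i)$ of unit $i$ is the index
of the cube $Q_\nu$ that contains $X_i$, or $0$ if there is none. Since $\int\psi_\nu=0$,
the law of the labels is the same under $f_0$ and under every $f_\theta$.

Consider a design that, given its seed, uses only the units $1,\dots,n$. Let
$\mathcal F_t$ be generated by the seed and the first $t$ measurements. These
$\sigma$-algebras are constant after the design stops. Let $\mathcal G_t$ be generated by
$\mathcal F_t$ and the $n$ labels. The design does not see the labels, which serve only in
the analysis.

The selected unit is a function of the past. Consequently, under $\Pb_0$ and given
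$\mathcal F_t$, the $X_i$'s are independent with densities proportional to $f_0\ell_i$,
where $\ell_i(x)$ is the product of the $q_x(Y)$ over the past measurements $Y$ of unit
$i$. The same is true at stopping times. Conditioning on $\mathcal G_t$ further restricts
each density to the set indicated by the label. In particular, a measurement changes the
conditional law of one unit only.

Set $\beta_i(t)=\E_0[\varphi(X_i)\mid\mathcal G_t]$, and let $\beta_i$ be its final value.
These martingales start from $0$ and are bounded by $\alpha$. No two of them move at the
same step, so they are orthogonal. Let $\bar\Pb$ be the mixture of the laws under
$f_\theta$, with $\theta$ uniform. The likelihood ratio of $f_\theta$ on the whole
probability space is $\prod_i(1+\theta_{\nu(i)}\varphi(X_i))$, where the factors with label
$0$ equal $1$. By conditional independence, the density of $\bar\Pb$ with respect to
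$\Pb_0$ on $\mathcal G_\infty$ is
\begin{equation}\label{LR}
\Lambda=\prod_{\nu=1}^M\Lambda_\nu,\qquad
\Lambda_\nu=\frac12\prod_{i:\nu(i)=\nu}(1+\beta_i)+\frac12\prod_{i:\nu(i)=\nu}(1-\beta_i).
\end{equation}
By Lemma \ref{info},
\begin{equation}\label{vi}
v_i:=\E_0[\beta_i^2\mid\mathcal G_0]\le C\alpha^2\,\E_0[1\wedge h^2\tau_i\mid\mathcal G_0].
\end{equation}
From now on the design admits a test with the required errors, and $N=\E_0\tau<\infty$.

\medskip\noindent{\bf Preassigned and local designs.}
Given $\mathcal G_0$, the $\beta_i$'s are independent and centered. Expanding \eqref{LR},
we see that $\E_0[\Lambda_\nu^2\mid\mathcal G_0]$ is the sum of $\prod_{i\in S}v_i$ over the
sets $S$ of even size of units with label $\nu$. Such a set can be split into pairs, so the
sum is at most $\prod(1+v_iv_j)$, the product being taken over the pairs of units with
label $\nu$. Given $\mathcal G_0$, the Kullback--Leibler divergence of $\bar\Pb$ from
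$\Pb_0$ is therefore at most
$$\log\E_0[\Lambda^2\mid\mathcal G_0]\le\sum_{i<j}v_iv_j\,\ind_{\nu(i)=\nu(j)\ge1}.$$
We average over the labels for a fixed seed, using $P_0(Q_\nu)\le Bh^d$. Put
$N'=\E_0[\tau\mid\mathcal F_0]$.

For a preassigned design, $v_i\le C\alpha^2h^2\tau_i$, and the average is at most
$C\alpha^4h^{d+4}N'^2$. For a local design, $v_i$ depends only on the seed and on $\nu(i)$.
Bounding $v_j$ by $\alpha^2$ and using $n\le N'$, we obtain $C\alpha^4h^{d+2}N'^2$.

We apply Pinsker's inequality for each seed and then integrate. The total variation
distance between $\bar\Pb$ and $\Pb_0$ is at most $C\alpha^2h^{(d+4)/2}N$ in the first case,
and at most $C\alpha^2h^{(d+2)/2}N$ in the second. This distance is at least $1/2$. The
claim follows for preassigned designs, and for local designs when $d\ge2$. The local bound
for $d=1$ follows from the sequential one.

\medskip\noindent{\bf Sequential designs.}
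The event $\{\tau=0\}$ depends only on the seed, so that $N\ge\Pb_0(\tau\ge1)\ge1/2$. Put
$n=\lceil10N\rceil\le12N$. Stop and reject if the design asks for more than $n$
measurements. The level is then at most $0.35$, and the power does not decrease. Numbering
the units in their order of appearance, we may assume that only the units $1,\dots,n$ are
used. Pinsker's inequality gives
\begin{equation}\label{KL0}
0.32\le\E_0[-\log\Lambda]=\sum_{\nu=1}^M\E_0[-\log\Lambda_\nu].
\end{equation}

We bound the right-hand side by Lemma \ref{cell} and \eqref{vi}. The first term of the
minimum in that lemma gives $0.32\le C\alpha^2h^2n$, which settles the case $d\le2$. Let
$d\ge3$, and let $h\le r\le h_0$. The second term of the minimum, followed by Lemma
\ref{pairs}, gives
$$0.32\le C\alpha^4\,\E_0\sum_{i\ne j}(1\wedge r^2\tau_i)\,\ind_{\nu(i)=\nu(j)\ge1}
\le C\alpha^4(h/r)^d\,nr^2(1+nr^d).$$
Take $r=h\vee h_0n^{-1/d}$. If $r=h$, then $nh^d\ge h_0^d$, and the bound is at most
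$C\alpha^4n^2h^{d+2}$. Otherwise it is at most $C\alpha^4n^{2-2/d}h^d$. In either case
$n\ge c\,\Gamma_\seq(h,a)$. \qed

\subsection{Proof of Theorems \ref{thW} and \ref{thS}}
\noindent{\bf Lower bounds.}
Let $g=f_\theta-f_0$. Then $\|g\|_1\ge ca$, and
$$\|\Delta_z^\varrho g\|_1\le Ca\big(1\wedge(|z|/h)^\varrho\big)\le Cah^{-s}|z|^s .$$
So $f_\theta\in\mathcal S(\eps)$ for suitable $a\asymp\eps$ and $h\asymp\eps^{1/s}$.
Proposition \ref{lower} gives the lower bound $c\,\Gamma_*(\eps^{1/s},\eps)$, which is the
order stated in Theorem \ref{thS}.

The function $h\sum_\nu\theta_\nu\psi_\nu$ is $C$-Lipschitz, and its integral against $g$ is
at least $cah$. So $f_\theta\in\mathcal W(\eps)$ for $a=C\eps/h$. We take $h\asymp\eps$, with
two exceptions. For $d\le2$ and $*\ne\pre$ we take $h=h_0$, and for $d=3$ and $*=\seq$ we
take $h=\eps^{4/5}$. In all cases $\Gamma_*(h,\eps/h)\asymp\eps^{-e_*(d)}$.

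\medskip\noindent{\bf Upper bounds in the Gaussian model.}
Let $q$ be the integer of Lemma \ref{deconv}. For Theorem \ref{thS}, choose $j$ with
$2^{-j}\asymp\eps^{1/s}$ such that the last term of \eqref{TVineq} is at most $\eps/2$.
Every alternative then satisfies $\|\bar\kappa*(P-P_0)\|_1\ge c\eps$, for any density
$\bar\kappa$ whose first moment is at most $C_02^{-j-q}$. We apply Proposition \ref{upper}
with $h=2^{-j-q}$, $a=c\eps$ and $\gamma=1/8$.

For Theorem \ref{thW}, choose $J$ with $2^{-J}\asymp\eps$ such that the terms $j>J$ in
\eqref{Wineq} add up to at most $\eps/2$. Let $\gamma_0,\dots,\gamma_J$ be positive numbers
with sum at most $1/8$, and put $a_j=c\gamma_j2^j\eps$. If $c$ is small enough, then
$a_j\le1$, and \eqref{Wineq} shows that every $P\in\mathcal W(\eps)$ satisfies
$\|\bar\kappa_j*(P-P_0)\|_1\ge a_j$ for some $j\le J$. Here $\bar\kappa_j$ is the density of
Proposition \ref{upper} with parameters $(2^{-j-q},a_j,\gamma_j)$. We run these $J+1$ tests
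and reject if one of them does. Both errors are at most $1/8$.

Since $\Gamma_*(h,\gamma a)\le\gamma^{-3}\Gamma_*(h,a)$ for $\gamma\le1$, the cost is at most
\begin{equation}\label{sum}
C\sum_{j=0}^J\gamma_j^{-4}\,\Gamma_*(2^{-j},2^j\eps),
\end{equation}
with an additional factor $J^3$ if $d=2$ and $*\ne\pre$. Now
$$\Gamma_\pre(h,\eps/h)=\eps^{-2}h^{-d/2},\qquad
\Gamma_\loc(h,\eps/h)=\eps^{-2}h^{1-(d\vee2)/2},$$
and for $d\ge3$,
$$\Gamma_\seq(h,\eps/h)=\eps^{-2}h^{1-d/2}\wedge\big(\eps^{-4}h^{4-d}\big)^{d/(2d-2)} .$$
Over $h=2^{-j}$, $j\le J$, each of these is at most $C\eps^{-e_*(d)}$. In the cases marked
$\dagger$, the choice $\gamma_j=1/(8J+8)$ gives the result. In the other cases, the values
decrease geometrically away from an index $j_*$. One has $2^{-j_*}\asymp\eps^{4/5}$ if $d=3$
and $*=\seq$, and $j_*=J$ otherwise. The choice $\gamma_j=c(1+|j-j_*|)^{-2}$ then bounds
\eqref{sum} by $C\eps^{-e_*(d)}$.

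\medskip\noindent{\bf Upper bounds in the coin model.}
Replace each Gaussian measurement by the simulation of Lemma \ref{coin}, and add one unused
measurement per unit. This preserves the local and sequential classes, and multiplies the
expected cost by at most a constant.

For a preassigned design, give $\lceil C(t+\log(1/\eps))\rceil$ coin measurements to each
unit that required $t$ Gaussian ones. By Chernoff's bound, these run out with probability at
most $\eps^{C'}$, where $C'$ can be made arbitrarily large by increasing $C$. The expected
number of units used at scale $h$ is at most $Ch^2$ times the cost bound at that scale.
Summed over the scales, it is smaller than the stated budget by a positive power of $\eps$.
Hence the cost keeps the same order, and the probability that some unit runs out is at most
$1/8$. \qed

\subsection{Technical lemmas}

\begin{lem}\label{kernel}
We have $\sum_b(P^0_b)^2\le2^dB^2vh^d$, and therefore $D\le2^{d/2}B$. There are
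$c_0\in(0,1]$ and $C_0$, depending only on $d$, such that
$$\int|z|\bar\kappa(z)dz\le C_0h\qquad\text{and}\qquad
\E_\omega D\ge2c_0\|\bar\kappa*(P-P_0)\|_1 .$$
\end{lem}

\begin{proof}
The conditions imposed on the readings of levels $K$ and $m$ give
\begin{equation}\label{mass}
\int\chi_b\le h^d,\qquad\sum_b\int\chi_b\le2^dv .
\end{equation}
(For $m=0$, the second sum is the volume of $\T$.) The first assertion follows from
$f_0\le B$.

Let $p(x-u)$ be the probability that a unit with mean $x$ is kept. Then
$$\kappa(z)=2^{-d}\int p(x+z)p(x)dx\ \prod_{k=m+1}^K\kappa_k(z),$$
where, with $\zeta'_k$ an independent copy of $\zeta_k$,
$$\kappa_k(z)=\E\prod_{l=1}^d\big(1-|z_l+\zeta_{k,l}-\zeta'_{k,l}|/R_k\big)_+ .$$
In particular $\kappa\le v\kappa_K$. Moreover, $h^{-d}\kappa_K$ is the density of the sum of
$\zeta_K'-\zeta_K$ and of the difference of two independent uniform points in a cube of side
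$h$. Thus $\int|z|\kappa\le Cvh^{d+1}$.

If $|x|_\infty\le R_m/4$, then Markov's inequality and \eqref{weights} give
$p(x)\ge1-\sum_k4d/w_k\ge1/2$. If $|z|_1\le h/8$, then
$$\prod_{k>m}\kappa_k(z)\ge1-\sum_{k>m}\big(|z|_1/R_k+2d/w_k\big)\ge1/2 .$$
So $\kappa(z)\ge cv$ for $|z|_1\le h/8$, and $\int\kappa\ge cvh^d$. This gives the bound on
the first moment.

Finally, let $H$ be the set where $\kappa*(P-P_0)$ is negative. This function has integral
zero. Using \eqref{kappa}, the Cauchy--Schwarz inequality and \eqref{mass}, we get
$$\frac12\|\kappa*(P-P_0)\|_1=\E_\omega\sum_b\Big(\int_H\chi_b\Big)(P^0_b-P_b)
\le2^{d/2}vh^d\,\E_\omega D .$$
It remains to divide by $\int\kappa$.
\end{proof}

\begin{lem}\label{deconv}
There is an integer $q\ge1$, depending only on $d$, with the following property. For
$j\ge0$, let $\bar\kappa_j$ be a probability density on $\T$ whose first moment is at most
$C_02^{-j-q}$. Then, for $g=P-P_0$,
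\begin{equation}\label{Wineq}
W_1(P,P_0)\le C\sum_{j\ge0}2^{-j}\|\bar\kappa_j*g\|_1 .
\end{equation}
If $g$ has a density that satisfies the second condition of \eqref{smooth}, then for each
$j$,
\begin{equation}\label{TVineq}
\|g\|_1\le C\|\bar\kappa_j*g\|_1+CL2^{-js}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi$ be a real even Schwartz function on $\R^d$ whose Fourier transform equals $1$ on
the unit ball and vanishes outside the ball of radius $2$. Let $\Phi_j$ be the periodization
of $2^{jd}\Phi(2^j\cdot)$. Then $\Phi_j*\Phi_{j+1}=\Phi_j$ and $\|\Phi_j\|_1\le C$. Also
$\|\Phi_j-\Phi_j*\bar\kappa_j\|_1\le CC_02^{-q}$, and we choose $q$ so that this is at most
$1/4$. Write
\begin{equation}\label{split}
\Phi_j*g=\Phi_j*\bar\kappa_j*g+(\Phi_j-\Phi_j*\bar\kappa_j)*g .
\end{equation}

In the last term, $g$ may be replaced by $\Phi_{j+1}*g$. The bounded sequence
$b_j=\|\Phi_j*g\|_1$ thus satisfies $b_j\le C\|\bar\kappa_j*g\|_1+b_{j+1}/4$. It follows that
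$\sum_j2^{-j}b_j\le C\sum_j2^{-j}\|\bar\kappa_j*g\|_1$. Let $F$ be $1$-Lipschitz on $\T$, with
$F(0)=0$. Then $\|(\Phi_j-\Phi_{j-1})*F\|_\infty\le C2^{-j}$, and $\Phi_j*F\to F$ uniformly.
Therefore
$$\int F\,dg=\int F\,(\Phi_0*g)+\sum_{j\ge1}\int\big((\Phi_j-\Phi_{j-1})*F\big)(\Phi_{j+1}*g)
\le C\sum_{j\ge0}2^{-j}b_j .$$
Kantorovich duality gives \eqref{Wineq}.

For \eqref{TVineq}, we use Jackson's construction. With $R=2^{j-1}$, the function
$$g_R=g-(-1)^\varrho\int(\Delta_z^\varrho g)\,R^d\Phi(Rz)\,dz$$
on $\R^d$ has its spectrum in the ball of radius $2^j$, and $\|g-g_R\|_1\le CL2^{-js}$. After
periodization, $\Phi_j*g_R=g_R$, so that $\|g-\Phi_j*g\|_1\le CL2^{-js}$. By \eqref{split},
$\|\Phi_j*g\|_1\le C\|\bar\kappa_j*g\|_1+\|g\|_1/4$, and \eqref{TVineq} follows.
\end{proof}

The next three lemmas use the notation of Section \ref{sec:low}. They rely on only two
properties of the noise. For $x$, $x'$ and $x\pm z$ in $Q$, and for every $y$,
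\begin{equation}\label{noise}
\chi^2(q_x\|q_{x'})\le C|x-x'|^2,\qquad q_{x+z}(y)\,q_{x-z}(y)\ge e^{-C|z|^2}q_x(y)^2 .
\end{equation}
Both are immediate in the Gaussian model. They hold for coins because $Q$ is a compact
subset of $(0,1)^d$.

\begin{lem}\label{info}
Inequality \eqref{vi} holds.
\end{lem}

\begin{proof}
If $\nu(i)=0$, then $\beta_i=0$. Otherwise, suppose that unit $i$ is measured at step $t+1$.
Let $p$ be the law of $X_i$ given $\mathcal G_t$, and let $\bar q=\int q_x\,p(dx)$. If the
outcome is $y$, then
$$\beta_i(t+1)-\beta_i(t)=\int\big(\varphi(x)-\beta_i(t)\big)
\Big(\frac{q_x(y)}{\bar q(y)}-1\Big)p(dx).$$
By the Cauchy--Schwarz inequality, the conditional second moment of this increment is at most
$\alpha^2\int\chi^2(q_x\|\bar q)\,p(dx)$. The law $p$ is carried by a cube of side $h$, and
$\chi^2$ is convex in its second argument. By \eqref{noise}, the second moment is at most
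$C\alpha^2h^2$.

Let $T=\lceil h^{-2}\rceil$. The martingale $\beta_i(\cdot)$, stopped at the $T$-th measurement
of unit $i$, thus has conditional second moment at most
$C\alpha^2h^2\E_0[\tau_i\wedge T\mid\mathcal G_0]$. It differs from $\beta_i$ only if
$\tau_i>T$, and on that event we use $\beta_i^2\le\alpha^2$.
\end{proof}

\begin{lem}\label{cell}
Consider a design that makes at most $n$ measurements. Let $k\ge1$ be the number of units
with label $\nu\ge1$, and let $V=\sum_{i:\nu(i)=\nu}\beta_i^2$. Then
$$\E_0[-\log\Lambda_\nu\mid\mathcal G_0]\le C\min\{1,\alpha^2(k-1)\}\,\E_0[V\mid\mathcal G_0].$$
\end{lem}

\begin{proof}
In this proof, $\E$ denotes $\E_0[\,\cdot\mid\mathcal G_0]$, and the index $i$ ranges over the
units with label $\nu$. If $k=1$, then $\Lambda_\nu=1$. Let $k\ge2$, and put
$S=\sum_i\operatorname{artanh}\beta_i$. Then $\Lambda_\nu=\prod_i(1-\beta_i^2)^{1/2}\cosh S$.
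Since $-\log(1-x)\le x+x^2$ on $[0,1/4]$,
\begin{equation}\label{cosh}
-\log\Lambda_\nu\le\tfrac12(1+\alpha^2)V-\log\cosh S\le V .
\end{equation}
This proves the lemma when $\alpha^2k\ge1$.

Assume now that $\alpha^2k<1$, so that $V\le1$. Put $U=\sum_i\beta_i$. Then $|U|\le\alpha k$
and $|S-U|\le\sum_i|\beta_i|^3\le\alpha V$. We insert $\log\cosh S\ge S^2/2-S^4/12$ in
\eqref{cosh} and obtain
\begin{align*}
-\log\Lambda_\nu&\le\tfrac12(V-U^2)+\tfrac12\alpha^2V+|U||S-U|+(S-U)^4+U^4\\
&\le\tfrac12(V-U^2)+C\alpha^2kV+U^4 .
\end{align*}
By orthogonality, $\E U^2=\E V$.

It remains to bound $\E U^4$. Let $\eta_t$ be the increments of the martingale
$\sum_i\beta_i(t)$. We have $\eta_t^2\le4\alpha^2$ and $\E\sum_t\eta_t^2=\E V$. Orthogonality
also gives $\E[\sum_{t'>t}\eta_{t'}^2\mid\mathcal G_t]\le\alpha^2k$. Burkholder's (1973)
inequality $\E U^4\le C\,\E(\sum_t\eta_t^2)^2$ then yields
$$\E U^4\le C\,\E\sum_t\eta_t^2\Big(\eta_t^2+\sum_{t'>t}\eta_{t'}^2\Big)\le C\alpha^2k\,\E V .$$
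Since $k\le2(k-1)$, the lemma is proved.
\end{proof}

\begin{lem}\label{pairs}
Let $d\ge2$. There is $h_0\in(0,1]$ such that the following holds for $h\le r\le h_0$. For
every sequential design that makes at most $n$ measurements of the units $1,\dots,n$,
$$\E_0\sum_{i\ne j}(1\wedge r^2\tau_i)\,\ind_{\nu(i)=\nu(j)\ge1}\le C(h/r)^d\,nr^2(1+nr^d).$$
\end{lem}

\begin{proof}
Only the filtration $(\mathcal F_t)$ is used here. Put $e_i=1\wedge r^2\tau_i$.

\smallskip\noindent{\bf Step 1: regularity of the posterior.}
Let $p\propto f_0\ell$ be the posterior density of a unit after $t$ measurements. By
\eqref{noise} and the inequality between arithmetic and geometric means,
$$\ell(x+z)+\ell(x-z)\ge2e^{-Ct|z|^2}\ell(x)\qquad\text{if }x\pm z\in Q .$$
Suppose that the ball $\mathcal B(x,\rho)$ lies in $Q$ and that $t\rho^2\le2$. We integrate
over $|z|\le\rho$ and use \eqref{null}. Whatever the data,
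\begin{equation}\label{harnack}
p(x)\le C\rho^{-d}\int_{\mathcal B(x,\rho)}p .
\end{equation}
Taking $\rho=ct^{-1/2}$, we obtain in particular
\begin{equation}\label{sup}
\sup_{Q''}p\le Ct^{d/2}\qquad\text{for }t\ge1 .
\end{equation}

\smallskip\noindent{\bf Step 2: from the scale $h$ to the scale $r$.}
Take a grid of mesh $r$. For each of its cubes that meets $Q'$, consider the concentric cube
of side $5r$, and call it a \emph{box}. Choose $h_0$ so that all the boxes lie in $Q''$. Each
point belongs to at most $6^d$ boxes, and the $r$-neighbourhood $Q_\nu^r$ of each $Q_\nu$ is
contained in a box.

Fix $i\ne j$, and let $T=\lceil r^{-2}\rceil$. Let $\sigma$ be the first time at which both
units have been measured at least $T$ times, or $n$ if this never happens. The final weight
$e_i$ is $\mathcal F_\sigma$-measurable, because it already equals $1$ at time $\sigma$ when
$\sigma<n$. At time $\sigma$, one of the two units has been measured at most $T\le2r^{-2}$
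times. Let $p$ be its posterior law, and let $p'$ be that of the other unit. By
\eqref{harnack} with $\rho=r$, we have $p(Q_\nu)\le C(h/r)^dp(Q_\nu^r)$. The cubes $Q_\nu$ are
disjoint, so that
$$\Pb_0\big(\nu(i)=\nu(j)\ge1\mid\mathcal F_\sigma\big)=\sum_\nu p(Q_\nu)p'(Q_\nu)
\le C(h/r)^d\sum_Gp(G)p'(G),$$
where $G$ ranges over the boxes. The last sum equals
$\sum_G\Pb_0(X_i,X_j\in G\mid\mathcal F_\sigma)$.

Multiply by $e_i$ and take expectations. Then condition on $\mathcal F_n$, and write
$\pi_{iG}=\Pb_0(X_i\in G\mid\mathcal F_n)$. This gives
$$\E_0\big[e_i\ind_{\nu(i)=\nu(j)\ge1}\big]\le C(h/r)^d\,\E_0\sum_Ge_i\pi_{iG}\pi_{jG}.$$
Set $A_G=\sum_ie_i\pi_{iG}$ and $W_G=\sum_j\pi_{jG}$. It suffices to prove that
\begin{equation}\label{S}
\Sigma:=\E_0\sum_GA_GW_G\le Cnr^2(1+nr^d).
\end{equation}

\smallskip\noindent{\bf Step 3: proof of \eqref{S}.}
The budget constraint gives $\sum_ie_i\le nr^2$, and hence $\sum_GA_G\le Cnr^2$. The mean of
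$W_G$ is $\mu_G=nP_0(G)\le Cnr^d$. For a fixed box $G$, the martingales
$\Pb_0(X_i\in G\mid\mathcal F_t)$, $1\le i\le n$, never move at the same step. They are
therefore orthogonal, and
$$\E_0\sum_G(W_G-\mu_G)^2=\sum_i\E_0\sum_G\big(\pi_{iG}-P_0(G)\big)^2 .$$
The inner sum vanishes if $\tau_i=0$. If $\tau_i\ge1$, then by \eqref{sup} it is at most
$$6^d\Big(\max_G\pi_{iG}+\max_GP_0(G)\Big)\le C\big(1\wedge(r^2\tau_i)^{d/2}\big)\le Ce_i ,$$
where the last inequality uses $d\ge2$. Thus $\E_0\sum_G(W_G-\mu_G)^2\le Cnr^2$. Since
$0\le A_G\le W_G$, we also have $\E_0\sum_GA_G^2\le\Sigma$. By the Cauchy--Schwarz inequality,
$$\Sigma=\E_0\sum_GA_G\mu_G+\E_0\sum_GA_G(W_G-\mu_G)\le Cn^2r^{d+2}+(Cnr^2\,\Sigma)^{1/2}.$$
As $\Sigma$ is finite, \eqref{S} follows.
\end{proof}

\begin{lem}\label{coin}
An exact $\mathcal N(x,I_d)$ vector can be simulated from a random number $\mathsf T$ of coin
measurements of a unit with unknown mean $x\in[0,1]^d$, in such a way that
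$\sup_x\E e^{c\mathsf T}\le C$.
\end{lem}

\begin{proof}
The coordinates can be treated one after the other, so we take $d=1$. We use rejection
sampling with the Poisson coin of Beskos {\it et al.} (2006). Draw $y$ from the density
proportional to $\exp(-y^2/2+y_+)$, and flip the coin a Poisson$(|y|)$ number of times. Accept
$y$ if $y\ge0$ and all the flips are heads, or if $y<0$ and all the flips are tails. Otherwise
start again.

Given $y$, the acceptance probability is $e^{xy-y_+}$. The accepted value thus has a density
proportional to $e^{-y^2/2+xy}$, as required. Each attempt succeeds with probability at least
$1/(1+e^{1/2})>1/3$. Its number of flips $\mathsf T_1$ has all exponential moments, and its law
does not depend on $x$. By the Cauchy--Schwarz inequality,
$\E[e^{c\mathsf T_1}\ind_{\rm failure}]\le0.9$ for small $c$. Summing the geometric series over
the attempts gives the result.
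\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} Adar, T. and Fischer, E. (2024). Refining the adaptivity notion in the huge object
model. {\it Proc. APPROX/RANDOM}.
\bibitem{BPRF} Beskos, A., Papaspiliopoulos, O., Roberts, G. O. and Fearnhead, P. (2006). Exact
and computationally efficient likelihood-based estimation for discretely observed diffusion
processes. {\it J. R. Stat. Soc. B} 68, 333--382.
\bibitem{BY} Black, H. and Ye, C. (2025). Distribution testing in the presence of arbitrarily
dominant noise with verification queries. arXiv:2509.17269.
\bibitem{Bur} Burkholder, D. L. (1973). Distribution function inequalities for martingales.
{\it Ann. Probab.} 1, 19--42.
\bibitem{But} Butucea, C. (2007). Goodness-of-fit testing and quadratic functional estimation
from indirect observations. {\it Ann. Statist.} 35, 1907--1930.
\bibitem{CRS} Canonne, C. L., Ron, D. and Servedio, R. A. (2015). Testing probability
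distributions using conditional samples. {\it SIAM J. Comput.} 44, 540--616.
\bibitem{CFGM} Chakraborty, S., Fischer, E., Goldhirsh, Y. and Matsliah, A. (2016). On the power
of conditional samples in distribution testing. {\it SIAM J. Comput.} 45, 1261--1296.
\bibitem{CDVV} Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal
algorithms for testing closeness of discrete distributions. {\it Proc. SODA}, 1193--1203.
\bibitem{DLW} Deng, S., Li, W. and Wu, X. (2017). Wasserstein identity testing.
arXiv:1710.10457.
\bibitem{Dew} Dewasurendra, P. (2026). A round hierarchy for testing populations of coins.
Preprint, doi:10.5281/zenodo.25687012.
\bibitem{DNNR} Do Ba, K., Nguyen, H. L., Nguyen, H. N. and Rubinfeld, R. (2011). Sublinear time
algorithms for earth mover's distance. {\it Theory Comput. Syst.} 48, 428--442.
\bibitem{GH} Giles, M. B. and Haji-Ali, A.-L. (2019). Multilevel nested simulation for efficient
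risk estimation. {\it SIAM/ASA J. Uncertain. Quantif.} 7, 497--525.
\bibitem{Gol} Goldreich, O. (2017). {\it Introduction to Property Testing}. Cambridge University
Press.
\bibitem{IT} Indyk, P. and Thaper, N. (2003). Fast image retrieval via embeddings. {\it Third
International Workshop on Statistical and Computational Theories of Vision}.
\bibitem{Ing} Ingster, Yu. I. (1987). Minimax testing of nonparametric hypotheses on a
distribution density in the $L_p$ metrics. {\it Theory Probab. Appl.} 31, 333--337.
\bibitem{KWB} Kania, L., Wasserman, L. and Balakrishnan, S. (2025). Testing random effects for
binomial data. arXiv:2504.13977.
\bibitem{KKS} Kim, J., Kubal, S. and Schiebinger, G. (2025). Optimal sequencing depth for
single-cell RNA-sequencing in Wasserstein space. {\it Ann. Statist.} 53, 2642--2672.
\bibitem{LV} Lee, J. C. H. and Valiant, P. (2021). Uncertainty about uncertainty: optimal
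adaptive algorithms for estimating mixtures of unknown coins. {\it Proc. SODA}.
arXiv:1904.09228.
\bibitem{Liu} Liu, Y. (2026). Replication counts for estimating a distribution of means.
arXiv:2612.50815.
\bibitem{TKV} Tian, K., Kong, W. and Valiant, G. (2017). Learning populations of parameters.
{\it Adv. Neural Inf. Process. Syst.} 30.
\bibitem{VKVK} Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. (2019). Maximum likelihood
estimation for learning populations of parameters. {\it Proc. ICML}, 6448--6457.
\bibitem{WBHJT} Wang, Y., Baharav, T. Z., Han, Y., Jiao, J. and Tse, D. (2022). Beyond the best:
estimating distribution functionals in infinite-armed bandits. {\it Adv. Neural Inf. Process.
Syst.} 35. arXiv:2211.01743.
\end{thebibliography}
\end{document}
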